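# A weight count for the cone length of a fibre bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwase, Mimura and Nishimoto bound the strong Lusternik–Schnirelmann category of the total space of a fibre bundle by $m+\lfloor \dim B/d\rfloor$, when the fibre has a cone decomposition of length $m$ compatible with the structure group. We give a short proof: after cellular approximation, one inequality shows that the sublevel sets of an integer weight form a cone decomposition. The compatibility hypothesis must be read as the original proof uses it, since two explicit examples show that the statement as printed is false. Our theorem covers all the original applications.

## 1. The theorem

We work with compactly generated spaces. We write $Z^{(k)}$ for the $k$-skeleton of a CW complex, and $\dim z$ for the dimension of the open cell containing a point $z$.

A *cone decomposition of length $m$* is a filtration $*=F_0\subset\dots\subset F_m=F$ with homotopy cofibre sequences $K_j\to F_{j-1}\to F_j$. We put $F_{-1}=\emptyset$, and $F_j=F$ for $j>m$. The strong category $\operatorname{Cat}X$ is the least length of a cone decomposition of a space homotopy equivalent to $X$ [Ga]. It is at least the cup-length of $X$.

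The setting is that of [IMN]:

- $B$ is a $(d-1)$-connected finite-dimensional CW complex with cells in dimensions $0,1,\dots,s \pmod d$, where $0\le s\le d-1$.
- $F\to X\to B$ is a fibre bundle whose structure group $G$ is a compact Lie group with a CW structure.
- $F$ has a cone decomposition of length $m$ by subcomplexes $F_j$.

Put
$$n=\lfloor \dim B/d\rfloor,\qquad r_i=d(i+1)+s-1.$$

The main theorem of [IMN] asserts that $\operatorname{Cat}X\le m+n$ under the following assumption.

> **(A)** The action $G^{(r_i)}\times F_j\to F$ is compressible into $F_{i+j}$ whenever $i+j\le m$.

The proof in [IMN, §3] treats both (A) and the cellular approximation of the multiplication as actual inclusions:
$$G^{(p)}G^{(q)}\subset G^{(p+q)},\qquad G^{(r_i)}F_j\subset F_{i+j}.\tag{1}$$
Section 5 shows that **the bound can fail if either inclusion holds only up to homotopy**, even for connected $G$. So the statement with (A) taken literally cannot be proved. What the original argument establishes is the bound under (1). We prove this for all $d$ and $s$, in a more general form.

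**Theorem.** *Suppose that one of the following holds.*

**(S)** *There are subcomplexes $G_0\subset G_1\subset\cdots$ of $G$ such that, for all $p,q,i,j\ge0$,*
$$G^{(p)}\subset G_p,\qquad G_pG_q\subset G_{p+q},\qquad G_{r_i}F_j\subset F_{i+j}.$$

**(D)** *Assumption (A) holds for dimensional reasons: $F^{(r_i+\dim F_j)}\subset F_{i+j}$ for all $i,j\ge0$.*

*Then $\operatorname{Cat}X\le m+\lfloor\dim B/d\rfloor$.*

Condition (1) is the case $G_p=G^{(p)}$ of (S).

### Previous work

The case $F=*$ is due to James and Ganea [Ja, Ga]. For general fibrations there is the multiplicative bound $\operatorname{cat}X+1\le(\operatorname{cat}F+1)(\operatorname{cat}B+1)$ [Va, Har]. Later additive bounds on $\operatorname{cat}$ use Hopf invariants for principal bundles over suspensions [IK, IKM], or invariant covers of the fibre [ADS]. I know of no proof of the present bound other than [IMN, §3], and of no earlier counterexample to the printed statement.

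### What is new

The decomposition of the principal bundle and the filtration by total degree come from [IMN]. The simplification is in proving that this filtration exists and is a cone decomposition.

The original proof computes the skeleta of the principal bundle as multiply indexed unions. It then constructs the filtration stages and a family of maps $\psi_{i,j}$ recursively, and identifies the attaching maps as relative Whitehead products.

Here the total space is formed first, and the stages are sublevel sets of a function on it. The skeletal formulas and the maps $\psi_{i,j}$ are replaced by one pointwise inequality, (3) below. Using contractible pieces in place of cones removes the joins and Whitehead products.

The hypothesis (S) and the counterexamples are also new. Section 2 recalls classical facts, and Section 3 is the proof. Sections 4 and 5 are not needed for it.

## 2. Classical preliminaries

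Call a cofibred pair $(Y,Z)$ *conical* if, up to homotopy equivalence rel $Z$, the space $Y$ is obtained from $Z$ by attaching a contractible complex $D$ along a nonempty subcomplex $A$. Since $D\simeq CA$ rel $A$, this means that there is a homotopy cofibre sequence $A\to Z\to Y$.

Products and wedges of contractible complexes are contractible. This gives two facts.

- A product $(Y\times Y',\,Y\times Z'\cup Z\times Y')$ of conical pairs is conical.
- Attaching finitely many conical pairs simultaneously to a path-connected space gives a conical pair. Indeed, make the attaching maps based and take the wedge.

The next lemma is the usual decomposition behind the James–Ganea bound. It is quoted in [IMN]; we include a proof for completeness.

**Lemma.** *$B$ is homotopy equivalent to a space $B_n$, where $B_0=*$ and $B_i=B_{i-1}\cup_{A_i}D_i$. Here $(D_i,A_i)$ is a based CW pair, $D_i$ is contractible, $\dim A_i\le di+s-1$, and all cells of $D_i\setminus A_i$ have dimension at least $di$.*

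*Proof.* If $n=0$, then $B$ is contractible. Otherwise, first arrange that $B^{(d-1)}=*$.

- If $d=1$, collapse a maximal tree.
- If $s\le d-2$, then $B^{(d-1)}$ is $(d-2)$-connected of dimension at most $d-2$, hence contractible. Collapse it.
- If $s=d-1\ge1$, then $B/B^{(d-1)}\simeq B\vee\bigvee S^d$. Kill the extra spheres with $(d+1)$-cells.

The cells other than the base point now lie in the blocks of dimensions $[di,di+s]$, for $1\le i\le n$. If $s=0$, take $D_i$ to be a wedge of $di$-discs, and we are done.

If $s>0$, we absorb the $i$th block, one dimension at a time, into a reduced cone $CA$ attached to $Z=B_{i-1}$. Start with $A=*$. Each $k$-cell will contribute one $(k-1)$-cell to $A$. Thus $(CA,A)$ is always $(di-1)$-connected, and $A\to Z$ is $(d-1)$-connected. By homotopy excision [Hat, Theorem 4.23],
$$\pi_{k-1}(CA,A)\to\pi_{k-1}(Z\cup CA,Z)$$
is onto for $k-1\le(di-1)+(d-1)$, and so for all $k\le di+s$.

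The attaching map of a $k$-cell can therefore be deformed to be the cone on a map $\beta:S^{k-2}\to A$ on one hemisphere, and a map $\delta$ into $Z$ on the other. Attaching the cell amounts to replacing $A$ by $A\cup_\beta e^{k-1}$, with the new cell mapped to $Z$ by $\delta$. At the end of the block, put $(D_i,A_i)=(CA,A)$. ∎

## 3. Proof of the theorem

Pull the bundle back to $B_n$. Put $(D_0,A_0)=(*,\emptyset)$ and $U_i=D_i\setminus A_i$. Assume (S) first.

**Step 1: cellular approximation.** Bundles over the contractible $D_i$ are trivial. So the principal bundle $E=E_n$ is built from $E_0=G$ as
$$E_i=E_{i-1}\cup(D_i\times G),\qquad (a,g)\sim\alpha_i(a)g\quad(a\in A_i),$$
for some maps $\alpha_i:A_i\to E_{i-1}$. We may change each $\alpha_i$ in turn by a homotopy, carrying the later attaching maps along. This preserves the $G$-homotopy type of $E$, and hence the homotopy type of $X=E\times_GF$.

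Let $|g|=\min\{p:g\in G_p\}$. On the set $E=\bigsqcup_h U_h\times G$, put $\deg(b,g)=\dim b+|g|$. We arrange that
$$\deg\alpha_i(a)\le\dim a\qquad(a\in A_i).\tag{2}$$

Suppose this holds for all $\alpha_h$ with $h<i$. Since $|gg'|\le|g|+|g'|$, we have $\deg(\alpha_h(a)g)\le\dim a+|g|$. Hence $\{\deg\le k\}\subset E_{i-1}$ is a union of closed product cells. It contains every cell of dimension at most $k$, since $|g|\le\dim g$. So the pair $(E_{i-1},\{\deg\le k\})$ is $k$-connected, and compressing $\alpha_i$ skeleton by skeleton gives (2). When $G_p=G^{(p)}$, this is ordinary cellular approximation.

**Step 2: the weight.** The space $X=E\times_GF$ is built from the pieces $D_i\times F$. As a set it is $\bigsqcup_iU_i\times F$. Give the points of $U_i\times(F_j\setminus F_{j-1})$ the *weight* $i+j$.

We claim that **$A_i\times F_j$ is glued to points of weight less than $i+j$.**

Let $a\in A_i$ and $y\in F_j$. Write $\alpha_i(a)=(b,g)$, with $b\in U_h$ and $h<i$. Then $(a,y)$ is glued to $(b,gy)$. By (2) and the Lemma,
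$$|g|\le\dim a-\dim b\le(di+s-1)-dh=r_{i-h-1}.\tag{3}$$
So $gy\in F_{j+i-h-1}$, and $(b,gy)$ has weight at most $i+j-1$, as claimed.

**Step 3: the sublevel sets.** Let $X_k$ be the set of points of weight at most $k$. Then $X_0=*$ and $X_{m+n}=X$. By the claim, $X_k$ is obtained from $X_{k-1}$ by simultaneously attaching the pairs
$$(D_i,A_i)\times(F_j,F_{j-1}),\qquad i+j=k.$$
These are conical for $k\ge1$. So, inductively, $X_k$ is path-connected and $(X_k,X_{k-1})$ is conical. Hence $\operatorname{Cat}X\le m+n$.

**Case (D).** Omit the principal bundle, and make the attaching maps of the pieces $D_i\times F$ cellular, one after another. If $(a,y)\in A_i\times F_j$ is glued to $(b,y')\in U_h\times F$, then
$$\dim y'\le\dim y+\dim a-\dim b\le\dim F_j+r_{i-h-1}.$$
So $y'\in F_{j+i-h-1}$. This proves the claim of Step 2, and Step 3 applies. ∎

**Remark (coherent compressions).** It suffices that (S) hold for a model of the action. Let $M$ be a topological monoid with a CW structure, and let $M\to G$ be a homomorphism and a homotopy equivalence. Let $F'\to F$ be an $M$-map that is a homotopy equivalence. If $(M,F')$ satisfies (S), the same bound follows.

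Indeed, in Step 1 attach the pieces $D_i\times M$, lifting each $\alpha_i$ up to homotopy. The resulting space $E'$ satisfies $E'\times_MF'\simeq X$ by the gluing lemma, and Steps 2 and 3 are unchanged. Every $G$ has a model with cellular multiplication, namely the realisation of its singular complex.

## 4. The original applications

A trivial bundle satisfies (S) with $G=\{1\}$. The applications to Lie groups have $d=1$, $s=0$, $r_i=i$ and $F=G$. We use the principal bundles and the cone decompositions of their fibres listed in [IMN, §§4–5], and check our hypothesis for each.

**Decompositions by skeleta.** If $F_j=F^{(n_j)}$ with $0=n_0<\dots<n_m$, then $n_j+i\le n_{i+j}$ for $i+j\le m$, so (D) holds. This covers the fibres $\mathrm{Sp}(1)$, $\mathrm{SU}(3)$ and $\mathrm G_2$ over $\mathbb RP^7$, and $\mathrm G_2$ over $\mathbb RP^7\times\mathbb RP^7$. It gives the upper bounds $8,9,11,18$ for $\mathrm{SO}(5)$, $\mathrm{SO}(6)$, $\mathrm{SO}(7)$ and $\mathrm{PO}(8)$. The bound $12$ for $\mathrm{SO}(8)\cong \mathrm{SO}(7)\times S^7$ follows.

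**The bundle $\mathrm{Spin}(7)\to\mathrm{SO}(9)\to\mathbb RP^{15}$.** Here $m=5$, $G^{(2)}=\{1\}$, and $G^{(4)}\cup F_1\subset\mathrm{SU}(4)\subset F_3$. Take $G_p=G^{(p)}$ for $p\le4$ and $G_p=G$ for $p\ge5$. The only nontrivial conditions in (S) follow from $G_4F_1\subset\mathrm{SU}(4)\subset F_3$. Hence $\operatorname{Cat}\mathrm{SO}(9)\le20$.

**Central quotients of $\mathrm{SU}(k)$.** These fibre over lens spaces of dimension $2k-1$, with fibre $G=\mathrm{SU}(k-1)$. Kadzisa's cone decomposition $V^0\subset\dots\subset V^{k-2}=G$ consists of subcomplexes with $G^{(p)}\subset V^p$ and $V^pV^q\subset V^{p+q}$ [Ka; IMN, §5]. Take $G_p=F_p=V^p$. The bound is $(k-2)+(2k-1)=3(k-1)$.

## 5. Neither inclusion in (1) can be weakened to a homotopy

In both examples $B=\mathbb CP^2$, $L$ is the Hopf line bundle, and $u=c_1(L)$. We regard $S^1$ as a subgroup of $S^3=\mathrm{Sp}(1)=\mathrm{SU}(2)$.

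### Example 1: cellular multiplication, compressible action

Let $G=S^1$, with the identity as its only vertex. Its multiplication is cellular. Let it act by left translation on $F=S^3/\{\pm1\}=\mathbb RP^3$. Take $F_j=\mathbb RP^j$, $m=3$, $d=2$ and $s=0$.

Since $S^1\to S^3$ is null-homotopic, the action $G\times F\to F$ is homotopic to the projection. So (A) holds, with a single homotopy for all $i$ and $j$. The printed statement would give $\operatorname{Cat}X\le5$.

Let $X=S^5\times_{S^1}F$. This is the real projective bundle of $L\oplus L$, whose total Stiefel–Whitney class is $(1+u)^2=1+u^2$. By the projective bundle formula,
$$H^*(X;\mathbb F_2)=\mathbb F_2[u,x]/(u^3,\ x^4+u^2),\qquad x\in H^1.$$
Thus $x^7=u^2x^3\ne0$, and $\operatorname{Cat}X\ge7$.

### Example 2: strict action, non-cellular multiplication

Take $d=1$ and $s=0$. We construct a connected $G$ and a fibre with $m=12$ such that $G^{(i)}F_j\subset F_{i+j}$, but $\operatorname{Cat}X\ge17>m+\dim B$.

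**The bundle.** Let $W$ and $W'$ be the rank 4 complex bundles on $S^8$ representing $1$ and $-2$ in $\pi_8B\mathrm U(4)=\pi_8B\mathrm U=\mathbb Z$. Then $e=c_4(W)\neq0$, and $(\mathbb C^2\otimes W)\oplus W'$ is trivial. Its projective bundle $P\cong S^8\times\mathbb CP^{11}$ has the product cone decomposition $P_0\subset\dots\subset P_{12}$. The group $S^3$ acts on $P$ through $\mathbb C^2$.

The space $X'=S^5\times_{S^1}P$ is the projective bundle of $((L\oplus L^{-1})\otimes W)\oplus W'$ over $\mathbb CP^2\times S^8$. This vector bundle has total Chern class
$$\big((1+u)^4+e\big)\big((1-u)^4+e\big)(1-2e)=1-4u^2+20eu^2.$$
So the hyperplane class satisfies $x^{12}=4u^2x^{10}-20eu^2x^6$. It follows that $u^2x^{12}=0$ and $x^{17}=-20eu^2x^{11}\ne0$. Hence $\operatorname{Cat}X'\ge17$.

**A map with no short relations.** There is a map $\gamma:S^3\to\mathrm{SU}(100)$, with $\gamma(1)=1$, for which distinct words $(g_1,\dots,g_k)$ in $S^3\setminus\{1\}$ of length at most 12 have distinct products $\gamma(g_1)\cdots\gamma(g_k)$.

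To construct it, let $p,q$ be orthogonal projections onto lines in $\mathbb R^2$, with $\operatorname{tr}(pq)=t$. Define homomorphisms $a,b:S^3\to\mathrm{Sp}(2)$ by
$$a(g)=1+(g-1)p,\qquad b(g)=1+(g-1)q.$$
If all $h_i\neq1$, the quaternionic trace of $a(h_1)b(h_2)\cdots a(h_{2r-1})b(h_{2r})$ is a polynomial in $t$ with leading term $\prod_i(h_i-1)\,t^r$. So this product is the identity for at most $r$ values of $t$.

Choose 25 values of $t$, and put $\gamma(g)=(a(g)b(g))_t\in\mathrm{Sp}(2)^{25}\subset\mathrm{SU}(100)$. Two distinct words give distinct elements of the free product $S^3*S^3$. Their quotient is conjugate to a single nontrivial letter, or to an alternating product with $1\le r\le24$. In either case its image is nontrivial, as required.

**The group.** Let $G=S^1\times\mathrm{SU}(106)$, with $K=\mathrm{SU}(6)$ and $\mathrm{SU}(100)$ as complementary diagonal blocks. The standard cell structure on $\mathrm{SU}(106)$ has the single vertex $1$, and its 12-skeleton lies in $K$ [Yo]. Transport the product cell structure on $G$ by the homeomorphism $(z,h)\mapsto(z,\gamma(z)h)$. Writing $\hat g=(g,\gamma(g))$, we obtain
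$$G^{(0)}=\{1\},\qquad G^{(12)}\subset\{\hat z:z\in S^1\}\,K.$$

**The fibre.** Let $G$ act by left translation on $Z=S^3\times(\mathrm{SU}(106)/K)$. Choose a disc $\Delta\subset S^3$ bounded by $S^1$. For $k\le12$, let $Z_k\subset Z$ consist of the cosets of the products $\hat g_1\cdots\hat g_k$ with all $g_i\in\Delta$.

By the choice of $\gamma$, the space $Z_k$ is the James reduced product $J_k\Delta$: the space of words of length at most $k$, with the letter $1$ deleted. Contracting $\Delta$ to $1$ therefore contracts all the $Z_k$ compatibly to the point $Z_0$. Moreover, $K$ fixes $Z_k$ pointwise, and $\hat zZ_k\subset Z_{k+1}$ for $z\in S^1$ and $k<12$.

Let $F$ be the mapping cylinder of the $G$-map
$$Z\times P\to P,\qquad ((g,hK),y)\mapsto gy.$$
Here $G$ acts on the source through $Z$ alone, and on the target through $S^1$. Put
$$F_j=\bigcup_{k+l=j}Z_k\times P_l\quad(j<12),\qquad F_{12}=F.$$
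All the data can be chosen semialgebraic, so $F$ has a triangulation in which the $F_j$ are subcomplexes.

The inclusions $Z_0\times P_j\subset F_j$ are homotopy equivalences, so the $F_j$ form a cone decomposition. Also $G^{(0)}=\{1\}$ and $G^{(12)}F_j\subset F_{j+1}$. Hence $G^{(i)}F_j\subset F_{i+j}$ for all $i$ and $j$.

Finally, $F$ deformation retracts equivariantly to $P$. So $X=(S^5\times\mathrm{SU}(106))\times_GF$ is homotopy equivalent to $X'$, and $\operatorname{Cat}X\ge17$.
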